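\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}

\title{\textbf{Staged Self-Assembly without Scaling:}\\
Fully Connected Shapes with Optimal Stages and Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every polyomino, with or without holes, has a fully connected
staged self-assembly at temperature~$1$ that uses $20$ glues and no scaling.
For a shape with $n$ cells and any number of bins $b\ge 280\log n$, the
construction takes $O(n/(b\log b)+\log n)$ stages. The best previous fully
connected construction of arbitrary shapes at temperature~$1$ scales the shape
by a factor of~$6$ and takes $O(\log^2 n)$ stages. We also prove matching lower
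bounds for any constant number of glues and any temperature. Some shapes need
$\Omega(n/(b\log b)+\log n)$ stages, and some cannot be built with $o(\log n)$
bins however many stages are allowed. This determines the worst-case trade-off
between stages and bins for unscaled shapes up to constant factors.
\end{abstract}

\section{Introduction}

In \emph{tile self-assembly}, unit squares with glues on their sides stick
together to form a larger structure. New glues are expensive to engineer, so one
would like a single small set of them to serve for every target. The
\emph{staged assembly model} of Demaine, Demaine, Fekete, Ishaque, Rafalin,
Schweller, and Souvaine~\cite{DDF} makes this possible. Reactions run in separate
\emph{bins}, and their products are mixed in a sequence of \emph{stages}. The
mixing schedule then carries the description of the shape.

The known constructions of arbitrary shapes each give something up. The
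spanning-tree method of~\cite{DDF} builds the exact shape but leaves adjacent
tiles unbonded. To obtain \emph{full connectivity}, in which all adjacent tiles
are bonded, the same paper excludes holes and scales the shape by a factor
of~$2$. Demaine, Fekete, Scheffer, and Schmidt~\cite{DFSS} allow holes and use
$O(\log^2 n)$ stages, with scale factor $3$ at temperature~$2$ and scale factor
$6$ at temperature~$1$. To our knowledge it was open whether a constant number of
glues can build every shape fully connected and unscaled, even with unlimited
stages and bins.

\paragraph{Our results.}
Throughout, $n$ is the number of cells of the target, and logarithms are binary.
We show that every shape has a fully connected temperature-$1$ assembly with
scale factor~$1$, $20$ glues, $b$ bins, and
\[
  O\!\left(\frac{n}{b\log b}+\log n\right)
\]
stages, for every $b\ge 280\log n$ (Theorem~\ref{thm:main}). In particular,
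$O(\log n)$ stages suffice with $O(n/\log^2 n)$ bins.

The construction starts from a geometric fact: greedily deleting cells that are
not needed for connectivity turns any shape into a tree, apart from some
$2\times2$ squares (Section~\ref{sec:prune}). We build this tree by divide and
conquer (Section~\ref{sec:trees}) and put all the deleted cells back in twelve
further stages (Section~\ref{sec:fill}).

Both the number of stages and the range of $b$ are optimal up to constant
factors, for any constant number of glues, at any temperature, and even without
full connectivity. Almost all staircase shapes need
$\Omega(n/(b\log b)+\log n)$ stages (Section~\ref{sec:stages}), and certain trees
need $\Omega(\log n)$ bins regardless of the number of stages
(Section~\ref{sec:bins}). Our construction is not planar, and no construction of
all unscaled shapes can be (Section~\ref{sec:planar}).

\begin{table}[ht]
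\centering\small
\tabcolsep=4pt
\begin{tabular}{l|c|c|c|c|c|c}
\textbf{Shape with $n$ cells} & \textbf{Glues} & \textbf{Bins} & \textbf{Stages}
 & $\tau$ & \textbf{Scale} & \textbf{Conn.}\\ \hline
Arbitrary \cite{DDF} & $2$ & $O(\log n)$ & $O(\mathrm{diameter})$ & $1$ & $1$ & partial\\
Arbitrary \cite{DDF} & $O(1)$ & $O(n/\log n)$ & $O(\log n)$ & $1$ & $1$ & partial\\
Monotone \cite{DDF} & $9$ & $O(n)$ & $O(\log n)$ & $1$ & $1$ & full\\
Hole-free \cite{DDF} & $8$ & $O(n)$ & $O(n)$ & $1$ & $2$ & full\\
Hole-free \cite{DFSS} & $6$ & $O(k)$ & $O(\log n)$ & $2$ & $3$ & full\\
Hole-free \cite{DFSS} & $18$ & $O(k)$ & $O(\log^2 n)$ & $1$ & $4$ & full\\
Arbitrary \cite{DFSS} & $6$ & $O(k)$ & $O(\log^2 n)$ & $2$ & $3$ & full\\
Arbitrary \cite{DFSS} & $20$ & $O(k)$ & $O(\log^2 n)$ & $1$ & $6$ & full\\ \hline
Arbitrary (\S\ref{sec:fill}) & $20$ & $b\ge280\log n$ & $O(\frac{n}{b\log b}+\log n)$ & $1$ & $1$ & full\\
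Arbitrary (\S\ref{sec:fill}) & $20$ & $O(n/\log^2 n)$ & $O(\log n)$ & $1$ & $1$ & full\\ \hline
Lower bound (\S\ref{sec:stages}) & $O(1)$ & $b$ & $\Omega(\frac{n}{b\log b}+\log n)$ & any & $1$ & any\\
Lower bound (\S\ref{sec:bins}) & $O(1)$ & $\Omega(\log n)$ & any & any & $1$ & any\\ \hline
\end{tabular}
\caption{Previous bounds, as stated in the cited papers, and ours. All use $O(1)$
tile types. Here $\tau$ is the temperature and $k$ is the number of corners of
the shape.}
\label{tab:summary}
\end{table}

Table~\ref{tab:summary} compares these bounds with earlier ones.\footnote{The bin
and stage bounds in the first row cannot hold together for all shapes. A system
with $O(1)$ glues, $s$ stages, and $b$ bins is described by $O(sb^2)$ bits,
whereas $2^{\Omega(n)}$ shapes have at most $n$ cells and diameter $O(\sqrt n)$.
The traversal in~\cite{DDF} is sequential, and we read it as taking $O(n)$
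stages.} For shapes with few corners, the scaled constructions of~\cite{DFSS} use
fewer bins than our $O(\log n)$-stage construction.

\paragraph{Related work.}
When the scale factor may grow with the shape, Chalk et al.~\cite{general} build
a shape of Kolmogorov complexity $K$ at temperature~$2$ with $O(1)$ tile types in
$O(K/b^2+\log\log b)$ stages. Our lower bound shows that this rate of $b^2$ bits
per stage drops to $b\log b$ in the worst case without scaling. The same authors
determine the stage complexity of lines~\cite{linear}, which already gives the
$\Omega(\log n)$ term of that bound. Prasad and Tidor~\cite{PT} also study lines,
squares, and broader classes of shapes.

We borrow several ideas. Building a skeleton and then completing it with single
tiles is the approach of~\cite{DFSS} at temperature~$2$, where scaling makes room
for the skeleton and cooperative binding controls the tiles. Our tree
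decomposition is a variant of theirs and of top trees~\cite{top}. Precomputing
all small pieces is the classical ``four Russians'' trick. The stage lower bound
adapts the translation of one-dimensional staged systems into grammars by
Demaine, Eisenstat, Ishaque, and Winslow~\cite{DEIW}. The bin lower bound is
modeled on pebbling a binary tree~\cite{PH} and ends with a standard count of
cuts in such a tree. The new step there is to show that neither geometric
blocking nor keeping many supertiles in one bin can help.

\section{The Staged Assembly Model}

We use the model of~\cite{DDF} and recall its definitions.

\paragraph{Shapes, tiles, and supertiles.}
A \emph{shape}, or polyomino, is a finite nonempty set of cells of $\mathbb Z^2$
whose \emph{adjacency graph} is connected; cells are adjacent if they share a
side. A \emph{tile} is a unit square, which cannot rotate, with a glue on each
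side. Each pair of glues has a nonnegative \emph{strength}. The null glue has
strength $0$ with every glue and is not counted. In our constructions, equal
non-null glues have strength $1$ and all other pairs have strength~$0$. Our lower
bounds allow arbitrary strengths. A \emph{supertile} is a shape with a tile on
each cell, considered up to translation. A side of one of its tiles is
\emph{exposed} if no other tile abuts it.

\paragraph{Bins.}
At \emph{temperature} $\tau\ge1$, two supertiles can \emph{attach} if they can be
placed without overlap so that their abutting sides have total strength at
least~$\tau$. A \emph{bin} receives unlimited copies of a set of input
supertiles. It \emph{produces} the inputs and everything obtainable from them by
repeated attachment. A produced supertile is \emph{terminal} if no produced
supertile, including a copy of itself, can attach to it. We require
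\emph{unique production} in every bin: each produced supertile is contained in a
terminal one.

\paragraph{Staged assembly systems.}
A system with $s$ stages and $b$ bins has at most $b$ bins in each stage, all at
the same temperature. The inputs of a bin are a chosen set of single tiles,
together with all terminal supertiles of a chosen set of bins from the preceding
stage. Thus a stored supertile occupies a bin in every stage. The last stage
consists of one \emph{output bin}, whose terminal supertiles are the
\emph{outputs}. The system \emph{assembles} $S$ if there is an output and every
output has shape~$S$. Our constructions have exactly one output.

\paragraph{Metrics.}
We count glues, bins, and stages. With $g$ glues there are at most $(g+1)^4$ tile
types. A supertile is \emph{fully connected} if every two adjacent tiles carry
the same positive-strength glue on their common side. A system is \emph{planar}
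if attaching supertiles can be brought together from far apart by translations
within the plane, without overlapping on the way.

\section{Assembly of Trees}\label{sec:trees}

We begin with a class slightly larger than trees. A \emph{pinwheel} in a shape is
a $2\times2$ square of cells, each of which has exactly one neighbor outside the
square, with these four neighbors lying in four different directions
(Figure~\ref{fig:pinwheel}). A \emph{near-tree} is a shape in which every cycle
of the adjacency graph is a pinwheel.

\begin{figure}[ht]
\centering
\begin{minipage}{0.15\textwidth}
\begin{verbatim}
. o . .
. # # o
o # # .
. . o .
\end{verbatim}
\end{minipage}
\caption{A pinwheel (\texttt{\#}) and its four neighbors (\texttt{o}).}
\label{fig:pinwheel}
\end{figure}

The pinwheels of a near-tree are disjoint: two that shared an edge would form a
longer cycle, and two that shared only a cell would give that cell degree~$4$.
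Call each pinwheel, and each cell outside the pinwheels, a \emph{unit}. The units
form a tree $\mathcal T$ in which each unit has at most one edge in each of the
four directions.

All bins in this section are analyzed with the following lemma.

\begin{lemma}\label{lem:mix}
Let a fully connected supertile $Q$ be partitioned into supertiles
$Q_1,\dots,Q_r$. Suppose that whenever two exposed sides of these parts (possibly
of the same part) face opposite ways and carry the same non-null glue, they abut
in~$Q$. Then a temperature-$1$ bin with inputs $Q_1,\dots,Q_r$ uniquely
produces~$Q$ and has no other terminal supertile.
\end{lemma}

\begin{proof}
By induction, every produced supertile is a union of parts placed as in~$Q$.
Indeed, a bond between two such unions joins sides that abut in $Q$, so it puts
the unions in their relative positions in~$Q$. A proper union can be extended by
an adjacent part. Nothing attaches to $Q$ itself, since it would overlap~$Q$.
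\end{proof}

\subsection{Decomposition}

For a subtree $P$ of $\mathcal T$, let $|P|$ be its number of units. Its
\emph{ports} are the edges of $\mathcal T$ with exactly one end in~$P$. We
decompose $\mathcal T$ recursively into subtrees called \emph{pieces}, starting
from $\mathcal T$ itself and keeping at most two ports per piece.

Given a piece $P$, take a centroid $c$, that is, a unit whose removal leaves
components of size at most $|P|/2$. If $P$ has at most one port, its
\emph{splitter} is $z=c$. Otherwise $z$ is the unit nearest to $c$ on the path in
$P$ that joins the two ports. The components of $P-z$, of which there are at most
four, are new pieces, the \emph{branches} of~$P$. Every unit is the splitter of
exactly one piece. Define the \emph{rank} of a piece by
\[
  \rho(P)=2\lfloor\log|P|\rfloor+
  \begin{cases}1&\text{if $P$ has two ports,}\\0&\text{otherwise.}\end{cases}
\]

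\begin{lemma}\label{lem:rank}
Every branch of $P$ has at most two ports and has smaller rank than~$P$. Hence
distinct pieces of equal rank are disjoint.
\end{lemma}

\begin{proof}
A branch has one port leading to $z$, and by the choice of $z$ it inherits at
most one port of~$P$. A branch of size at most $|P|/2$ has smaller rank. A larger
branch exists only if $z\ne c$, and then it is the branch containing $c$, because
all other branches lie in one component of $P-c$. This branch avoids the path
between the two ports of~$P$. So it has only one port, and again its rank is
smaller. Finally, any two pieces are disjoint or nested.
\end{proof}

\subsection{Glues and Schedule}

The next theorem lets us prescribe the glues on the boundary of the near-tree,
which we will need in Section~\ref{sec:fill}.

\begin{theorem}\label{thm:tree}
Let $X$ be a near-tree with at most $n$ cells, where $n\ge2$. Label each boundary
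side of $X$ with the null glue or one of the glues $5,\dots,20$, so that no two
sides facing opposite ways get the same non-null glue. For every
$b\ge280\log n$, a temperature-$1$ system with $b$ bins and
$O(n/(b\log b)+\log n)$ stages produces a fully connected supertile of shape $X$
with these boundary glues and with glues $1,\dots,4$ on all interior sides.
\end{theorem}

\begin{proof}
We assign glues to the edges of $\mathcal T$ from the top of the decomposition
down. When we split $P$ at $z$, we give the edges from $z$ to the branches glues
from $\{1,2,3,4\}$ so that
\begin{quote}
$(*)$\quad among these edges and the ports of $P$, no two parallel edges have the
same glue.
\end{quote}
This is possible because the at most two ports of $P$ already satisfy $(*)$ by
induction, and at most two new edges lie along each axis. A pinwheel has two
horizontal edges in $\mathcal T$, and by $(*)$ they have different glues. We give
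its two internal horizontal edges the other two glues of $\{1,2,3,4\}$, and treat
the vertical edges in the same way. Every unit and every piece is now a specific
supertile.

The boundary glues never match each other or the glues $1,\dots,4$. So
Lemma~\ref{lem:mix} and $(*)$ show that one bin can build a unit from its tiles,
build a piece from its splitter and its branches, or store a unit or a piece
unchanged. It remains to schedule these operations.

\emph{Small pieces.} For some constant $\gamma$, there are at most $\gamma^m$
supertiles with at most $m$ tiles over our glues, because a supertile is
described by a walk around a spanning tree. Let $\ell$ be the largest power of
two with $\gamma^{4\ell}\le b/2$, or $\ell=1$ if there is none. Then
$\ell=\Omega(\log b)$. Call a piece \emph{small} if $|P|<\ell$, and \emph{large}
otherwise.

We first build a library with one bin for each distinct supertile that occurs as
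a small piece or as the splitter of one. These supertiles have fewer than $4\ell$
tiles, so the library takes at most $b/2$ bins. We make the splitters in one
stage and then the small pieces in order of rank, one stage per rank. Ranks lie
between $0$ and $2\log n+1$, so this takes $O(\log n)$ stages. The library is
stored from then on.

\emph{Large pieces.} Number the units $1,2,\dots$ so that each piece $P$ is an
interval $[\alpha(P),\omega(P)]$, by recursively listing its branches and then
its splitter. Put $\beta=\lfloor b/280\rfloor\ge1$ and $w=\beta\ell$. For a large
piece, let $j(P)=\rho(P)-2\log\ell\ge0$, so that
$|P|\ge\ell\,2^{\lfloor j(P)/2\rfloor}$. We build $P$ in step
\[
  t(P)=\lceil\omega(P)/w\rceil+j(P).
\]
A step has two stages: the first makes the splitter, and the second mixes it with
the branches. Small branches come from the library. A large branch $P'$ has
$t(P')<t(P)$ by Lemma~\ref{lem:rank}, and is stored until step $t(P)$. There are
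at most $\lceil n/w\rceil+2\log n+1=O(n/(b\log b)+\log n)$ steps.

To count bins in step $t$, call a large piece $P$ \emph{active} if
$t(P)\ge t$ and $\alpha(P)\le tw$. A piece built in step $t$ is active. If a
branch $P'$ of $P$ is in storage during step $t$, then $t(P)\ge t$ and
$\alpha(P)\le\omega(P')\le t(P')w\le tw$, so $P$ is active. Outside the library
we therefore use at most five bins per active piece.

An active piece with $j(P)=j$ has $\omega(P)>(t-j-1)w$. Its interval thus meets
the window $((t-j-1)w,\,tw]$, which has length $(j+1)w$. These pieces are
disjoint by Lemma~\ref{lem:rank}, so there are at most
$2+\beta(j+1)/2^{\lfloor j/2\rfloor}$ of them. There are at most
$2\log n+2\le4\log n$ values of $j$, and
$\sum_{j\ge0}(j+1)/2^{\lfloor j/2\rfloor}=14$. The number of bins outside the
library is at most
\[
  5\,(14\beta+8\log n)\le b/4+b/7<b/2. \qedhere
\]
\end{proof}

\section{Assembly of General Shapes}

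We reduce an arbitrary shape to a near-tree by deleting cells. The deletions must
be reversible in a constant number of stages, so we control which deleted cells
can be adjacent.

\subsection{Pruning Technique}\label{sec:prune}

Call a cell of a shape \emph{removable} if it has at least two neighbors and
deleting it leaves the shape connected.

\begin{lemma}\label{lem:corner}
A shape $X$ with no removable cell is a near-tree.
\end{lemma}

\begin{proof}
Every cycle lies in a block, that is, a maximal $2$-connected subgraph of the
adjacency graph. Let $B$ be a block containing a cycle. We show that $B$ is a
pinwheel, using two facts.
\begin{enumerate}
\item[(a)] Every cell of $B$ has at least two neighbors in $B$ and at least one
in $X\setminus B$. Without the latter it would be removable.
\item[(b)] If a $2\times2$ square lies in $X$ and has two cells in $B$, then it
lies in $B$, by the maximality of~$B$.
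\end{enumerate}
Translate so that $(0,0)$ is a cell of $B$ minimizing $x+y$. By (a), $(1,0)$ and
$(0,1)$ are in $B$, and $(-1,0)$ or $(0,-1)$ is in $X\setminus B$. By symmetry,
assume $(-1,0)\in X\setminus B$.

By (b), $(-1,1)\notin X$. The cell $(0,1)$ needs three neighbors, so $(1,1)$ and
$(0,2)$ are in~$X$. By (b) we have $(1,1)\in B$, so (a) forces
$(0,2)\in X\setminus B$. Applying (b) and (a) alternately around the square now
gives
\[
 (1,2)\notin X,\quad (2,1)\in X\setminus B,\quad (2,0)\notin X,\quad
 (1,-1)\in X\setminus B,\quad (0,-1)\notin X.
\]
This is the configuration of Figure~\ref{fig:pinwheel}. The square has no further
neighbor in $B$, so it is all of~$B$.
\end{proof}

Color the cells of the target $S$ black and white like a checkerboard. We
\emph{prune} $S$ in three passes, which examine the following cells:
\begin{enumerate}
\item the black cells with at least three neighbors in $S$;
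\item the white cells;
\item the black cells with exactly two neighbors in $S$.
\end{enumerate}
Each pass goes through its cells one at a time and deletes a cell if it is
removable in the current shape. Let $X$ be the shape that remains, and call the
cells of $S\setminus X$ \emph{gaps}.

\begin{lemma}\label{lem:prune}
The shape $X$ is a near-tree. Every gap has at least two neighbors in $S$, and
every white gap has at least two neighbors in~$X$. A black gap adjacent to
another gap has at least three neighbors in~$S$.
\end{lemma}

\begin{proof}
A cell $v$ that is not removable never becomes removable. This is clear if $v$
has at most one neighbor. Otherwise deleting $v$ disconnects the current shape. A
removable cell $u$ has a neighbor other than $v$, so $u$ is not by itself one of
the resulting components. Hence $v$ still disconnects the shape after $u$ is
deleted. Every cell with at least two neighbors in $S$ is examined in some pass,
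so $X$ has no removable cell, and Lemma~\ref{lem:corner} applies.

A cell deleted in pass~3 still has both of its neighbors at that time. They are
white, so they remain in~$X$. Thus no cell deleted in pass~3 is adjacent to a
gap, which proves the last claim. It also shows that the two or more neighbors a
white gap had when it was deleted all remain in~$X$.
\end{proof}

\subsection{Scale Factor $1$}\label{sec:fill}

We now fill the gaps with single tiles. At temperature~$1$, the danger is that a
filler tile joins two copies of the unfinished shape. We group the gaps so that
two such copies would always overlap.

\begin{theorem}\label{thm:main}
Let $S$ be any shape with $n\ge2$ cells, and let $b\ge280\log n$. There is a
temperature-$1$ staged assembly system that uniquely produces a fully connected
supertile of shape $S$ using $20$ glues, $O(1)$ tiles, $b$ bins, and
$O(n/(b\log b)+\log n)$ stages.
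\end{theorem}

\begin{proof}
Prune $S$ to the near-tree $X$. We regard the four directions as unit vectors.

\emph{Classes.} A white gap adjacent to another gap is \emph{early}. Its
\emph{class} is the set $D$ of directions in which it has a neighboring gap. By
Lemma~\ref{lem:prune}, $|D|\in\{1,2\}$, so there are ten early classes. Any other
gap has class $\mathsf B$ if it has exactly two neighbors in $S$ and neither is
to its north, and class $\mathsf A$ otherwise. By Lemma~\ref{lem:prune}, of any
two adjacent gaps, one is early and the other has class~$\mathsf A$.

We order the twelve classes with the early ones first, then $\mathsf A$,
then~$\mathsf B$. The \emph{input directions} of an early class $D$ are the
directions outside~$D$. All four directions are input directions of $\mathsf A$
and of~$\mathsf B$. A \emph{support} of a gap is a direction in which it has a
neighbor that lies in $X$ or in an earlier class. Every gap has at least two
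supports, and the following hold.
\begin{enumerate}
\item[(i)] The supports of a gap are exactly the input directions of its class in
which it has a neighbor in~$S$.
\item[(ii)] Any two gaps of the same class have a common support.
\end{enumerate}
Statement (i) is immediate from the definitions. For (ii), the supports in an
early class, and those in class $\mathsf B$, are confined to a fixed set of at
most three directions, and two subsets of size at least two must meet. In class
$\mathsf A$, either both gaps have north as a support, or one has at least three
supports and the other at least two.

\emph{Glues.} For each class $c$ and each input direction $d$ of $c$, choose a
glue $\kappa(c,d)\in\{5,\dots,20\}$. We require different pairs $(c,d)$ to get
different glues whenever their directions lie on the same axis. Each direction is
an input direction of six early classes and of $\mathsf A$ and $\mathsf B$. So
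each axis has $16$ pairs, and the choice is possible.

The glue $\kappa(c,d)$ is a \emph{plug} of class $c$ when it is on a side facing
direction $d$, and a \emph{socket} of class $c$ when it is on a side facing~$-d$.
Two plugs never match, two sockets never match, and a plug matches only a socket
of its own class.

The filler tile $t_c$ has the plug $\kappa(c,d)$ in each input direction $d$
of~$c$. If $c$ is early, each remaining side of $t_c$ has the socket of class
$\mathsf A$ for that side. On the boundary of $X$, a side facing a gap of class
$c$ gets the socket of class $c$ for that side, and every other side gets the
null glue. Theorem~\ref{thm:tree} builds $X$ with these boundary glues within the
stated bounds.

Let $Q$ be this supertile with $t_c$ placed on every gap of class $c$, for
all~$c$. It has shape $S$. It is fully connected, because each adjacency that
involves a gap joins a plug to the matching socket.

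\emph{Filling.} We use one more stage for each nonempty class $c$, in order. Its
bin receives the tile $t_c$ and the supertile $Y$ that consists of $X$ and the
gaps of all earlier classes. For a set $\Gamma$ of gaps of class $c$, let
$Y_\Gamma$ be $Y$ with these gaps filled. We claim that the bin produces only
$t_c$ and the supertiles~$Y_\Gamma$.

Every exposed socket of $Y_\Gamma$ faces an unfilled gap of its own class, which
is $c$ or later. By (i), every exposed plug of $Y_\Gamma$ faces a cell outside
$S$, and its class is $c$ or earlier. The lone tile $t_c$ has only plugs of class
$c$ and sockets of a later class. So any attachment between two of these
supertiles uses a socket and a plug of class~$c$. The socket lies on some
$Y_\Gamma$ and faces an unfilled gap $p$ of class $c$, and the attachment places
a copy of $t_c$ on~$p$.

If that copy is a lone tile, the result is $Y_{\Gamma\cup\{p\}}$. Otherwise it
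fills a gap $q$ of class $c$ in a second supertile $Y_{\Gamma'}$. By (ii), $p$
and $q$ have a common support~$d$. Both supertiles then occupy the cell $p+d$,
which is impossible. This proves the claim.

Every unfilled gap of class $c$ accepts $t_c$, so the only terminal supertile is
the one with all these gaps filled. After at most twelve such stages we
obtain~$Q$.
\end{proof}

Taking $b=\lceil\max\{280\log n,\;n/\log^2n\}\rceil$ gives the following.

\begin{corollary}\label{cor:log}
Every shape with $n$ cells has an unscaled, fully connected temperature-$1$
staged assembly using $20$ glues, $O(n/\log^2 n)$ bins, and $O(\log n)$ stages.
\end{corollary}

\section{Lower Bounds}

In this section the temperature and the glue strengths are arbitrary, a bin may
have many terminal supertiles, and full connectivity is not required.

Call a bin \emph{useful} if a sequence of mixings leads from it to the output
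bin, which is itself useful. By unique production, every supertile produced in a
useful bin is contained in an output. The adjacency graph of each target $S$
below is a tree. Hence every attachment in a useful bin joins two supertiles
along exactly one pair of sides, and that pair has strength at least~$\tau$.

\subsection{Stage Complexity}\label{sec:stages}

A \emph{staircase} is a path of cells in which every step goes east or north. We
describe it by a word over $\{\E,\N\}$. There are $2^{n-1}$ staircases with $n$
cells.

\begin{theorem}\label{thm:stages}
For every $g$ there is an $\varepsilon>0$ such that, for all $n,b\ge2$, all but
at most $2^{n/2}$ staircases with $n$ cells require at least
$\varepsilon\,(n/(b\log b)+\log n)$ stages in any system with $g$ glues and $b$
bins.
\end{theorem}

\begin{proof}
Suppose a system with $s$ stages assembles a staircase~$S$. Every supertile
produced in a useful bin is a staircase, and every attachment there is a
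concatenation. Conversely, concatenating two staircases never causes an overlap.

The \emph{signature} of such a supertile consists of the west and south glues of
its first tile and the east and north glues of its last tile. There are at most
$q=(g+1)^4$ signatures. The signature determines what can be concatenated with a
supertile. So if two supertiles produced in a useful bin have the same signature,
either both are terminal or neither is.

A supertile produced in a useful bin is a concatenation of at most $2g+1$ inputs
of that bin. Otherwise two of the junctions between consecutive inputs have the
same direction and the same glue on their earlier tile. The segment between these
junctions is produced in the bin and attaches to a copy of itself, so the bin
produces supertiles longer than~$S$, a contradiction. It follows that
$n\le(2g+1)^s$, that is, $s=\Omega(\log n)$.

Now proceed stage by stage. For each useful bin and each signature of one of its
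terminal supertiles, we define a terminal \emph{representative} with that
signature. Take any terminal supertile with the signature and write it as a
concatenation of at most $2g+1$ inputs. Replace each input that came from a
previous bin by that bin's representative with the same signature. The result is
still produced in the bin and has the same signature, so it is terminal.

The shape of a representative is given by a list of at most $2g+1$ items. Each
item is a direction together with either a single cell or one of at most $bq$
representatives from the previous stage. There are at most $sbq$ lists, and any
representative of the output bin has shape~$S$. Thus $S$ is described by at most
$c\,sb\log b$ bits, where $c$ depends only on~$g$. At most $2^{n/2}$ staircases
can therefore be assembled with $s\le n/(2c\,b\log b)$.
\end{proof}

In particular, both bounds of Corollary~\ref{cor:log} are optimal: $\Omega(\log n)$
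stages are always needed for a staircase, and achieving $O(\log n)$ stages for
all staircases requires $\Omega(n/\log^2 n)$ bins.

\subsection{Bin Complexity}\label{sec:bins}

Counting descriptions cannot bound the number of bins when stages are unlimited.
We use instead a binary tree, drawn so that its parts cannot be told apart by
geometric blocking.

\begin{theorem}\label{thm:bins}
For every $n$ there is a shape with $n$ cells such that any system assembling it
with $g$ glues uses at least $(\log n-22)/(48g)$ bins, regardless of the number
of stages.
\end{theorem}

\paragraph{The shape.}
We may assume $n>2^{22}$. Let $h=\lfloor\log_8(n/12)\rfloor$, $K=2^h$, and
$W_i=4^{i+1}K$. For $1\le a\le2K$, \emph{marker} $a$ is the staircase
$\N\E^a\N$. For $1\le j\le K$, \emph{label} $j$ is the staircase
$\N\E^{2j-1}\N\N\E^{2j}\N$. It consists of two markers that share one cell, its
\emph{midpoint}.

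A tree of level $0$ is a label, rooted at its first cell. A tree of level $i\ge1$
rooted at $(0,0)$ consists of two straight \emph{arms}, from $(0,0)$ to
$(3W_{i-1},0)$ and to $(0,3W_{i-1})$, and a tree of level $i-1$ rooted at the end
of each arm. By induction, a tree of level $i$ lies in $[0,W_i]^2$, has at most
$3W_i$ cells, and has a tree as its adjacency graph.

Take a tree of level $h$ that uses each label once. It has at most
$12\cdot8^h\le n$ cells. Pad it to exactly $n$ cells with a straight path running
west from its root. Call the result $S$, and root it at the west end of this
path.

Every edge of $S$ points east or north away from the root. So any copy of a
marker in $S$ is a directed path. A maximal run of east steps that follows a
north step either lies in a label or consists of whole arms, and arms have length
at least $12K$. Hence \emph{each marker occurs exactly once in $S$}.

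For an edge $e$, let $e^+$ be its end farther from the root. Removing $e$ splits
$S$ into two \emph{halves}: $S_e^+$, which contains $e^+$, and $S_e^-$. Define
the cones
\[
 C_0=\{(x,y):x,y\ge0\},\quad C_\E=\{(x,y):0\le y\le x\},\quad
 C_\N=\{(x,y):0\le x\le y\}.
\]

\begin{lemma}\label{lem:cone}
Every edge $e$, with direction $d\in\{\E,\N\}$, has a cone
$C(e)\in\{C_0,C_d\}$ such that $S\cap(e^++C(e))=S_e^+$.
\end{lemma}

\begin{proof}
If $r$ is the root of one of the trees in the recursion, then $S\cap(r+C_0)$ is
exactly that tree. This holds at level $h$, and it passes to the two subtrees
because $3W_{i-1}>W_{i-1}$. It follows that $C_0$ works for the edges of the
padding and of the labels.

By symmetry, it remains to treat an edge on the east arm of a level-$i$ tree
rooted at $(0,0)$. Only cells of this tree matter. Write $W=W_{i-1}$ and
$e^+=(a,0)$, where $1\le a\le3W$. The east subtree lies in
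$[3W,4W]\times[0,W]$, the north subtree lies in $[0,W]\times[3W,4W]$, and the
north arm has $x=0$. If $a>W$, then $C_0$ works. If $a\le W$, then $C_\E$ works:
the east subtree has $y\le W\le x-a$, and the north subtree has $y>x-a$.
\end{proof}

\paragraph{Ports.}
Fix a system that assembles $S$ with $g$ glues. A supertile produced in a useful
bin is \emph{anchored} if it contains a marker. It then fits into $S$ in exactly
one position, where we place it. Call an edge of $S$ \emph{inner} if it lies on
the path from the root to a midpoint. In that case $S_e^+$ contains a marker. A
\emph{port} of an anchored supertile is an inner edge with exactly one end in the
supertile.

The \emph{type} of a port $e$ records the direction of $e$, the cone $C(e)$,
which half contains the supertile, and the glue that the supertile exposes
at~$e$. This glue is not null, because the supertile is contained in an output.
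So there are at most $8g$ types.

\begin{lemma}\label{lem:ports}
At most $8g$ edges of $S$ are ports of anchored supertiles produced in any one
useful bin.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be ports of the same type of supertiles $Y$ and $Y'$ produced in
the bin. We show that $e=f$. We treat $Y$ and $Y'$ as separate copies even if
they are equal.

Let $v=f^+-e^+$. Let $H$ be the half for $e$ that contains $Y$, and let $F$ be
the other half. Define $H'$ and $F'$ likewise for $f$ and~$Y'$. Since the types
agree, Lemma~\ref{lem:cone} gives
\begin{equation}\label{eq:disjoint}
  (F+v)\cap H'=\emptyset \qquad\text{and}\qquad (F'-v)\cap H=\emptyset.
\end{equation}
Indeed, of the two sets in the first intersection, one lies inside the cone
$f^++C(f)$ and the other lies outside it. The second is symmetric.

We now grow $Y$ and $Y'$ while keeping two invariants. Both are produced in the
same useful bin, and the part of $Y$ in $F$, translated by $v$, equals the part
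of $Y'$ in $F'$, tile for tile. Initially these parts are empty.

Suppose a produced supertile $Z$ can attach to $Y$; the case of $Y'$ is
symmetric. The union $Y\cup Z$ is anchored, so it lies in~$S$. Since $Z$ is
connected and avoids the end of $e$ in $H$, it lies entirely in $H$ or entirely
in~$F$. If it lies in $H$, we attach it to~$Y$.

If $Z$ lies in $F$, its bond with $Y$ is either the edge $e$ or an edge
within~$F$. In both cases $Z+v$ meets $Y'$ with the same pair of glues. It does
not overlap $Y'$, because it avoids $H'$ by~\eqref{eq:disjoint} and avoids the
rest of $Y'$ by the invariant. So we attach $Z$ to $Y$ and $Z+v$ to~$Y'$. The
latter union is anchored too, so $Z+v$ lies in $S\setminus H'=F'$, and the
invariants are preserved.

Whenever both supertiles are terminal, we pass to the next bin on a path to the
output bin. The supertiles never exceed $n$ tiles, so we end with two outputs.
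Both have shape $S$, and therefore $F+v=F'$.

If $F=S_e^+$, then $F$ contains a marker, and uniqueness of markers gives $v=0$.
Otherwise $F$ and $F'$ both contain the root, which is the unique cell of $S$
minimizing $x+y$, and again $v=0$. Thus $e=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bins}]
Fix one output and one way of deriving it from single tiles. List its $n-1$
attachments in an order that respects the derivation and the stages. After each
attachment, $S$ is partitioned into \emph{parts}, with unattached cells counted
as parts of size one. If the latest attachment belongs to stage $t$, then every
larger part is an input of, or was formed in, a useful bin of stage~$t$.

Let $U$ be the union of the parts that contain a marker, and let $\mu$ be the
number of midpoints in~$U$. Let $m$ be the number of inner edges with exactly one
end in~$U$. Each such edge is a port of an anchored part, so
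Lemma~\ref{lem:ports} gives $m\le8gb$ at all times.

A path between two midpoints contains a marker, so a part without a marker has at
most one midpoint. Hence $\mu$ grows from $0$ to $K$ in increments of at
most~$2$. Put $p=\lfloor h/2\rfloor$ and $M=1+4+\dots+4^{p-1}<K$. Consider a
moment at which $\mu\in\{M,M+1\}$.

Let $\chi$ be the indicator function of $U$, let $e^-$ be the end of $e$ nearer
the root, and let $\nu(e)$ be the number of midpoints in $S_e^+$. Telescoping
along the path to each midpoint gives
\[
  \mu=\chi(\mathrm{root})\,K+\sum_{e\text{ inner}}
      \bigl(\chi(e^+)-\chi(e^-)\bigr)\,\nu(e).
\]
Each $\nu(e)$ is a power of two, so $M$ is a signed sum of at most $m+2$ powers
of two.

Evaluate this sum with the positive terms first, so that all partial sums are
nonnegative. Adding or subtracting a power of two increases the number of maximal
runs of ones in the binary expansion by at most one. The expansion of $M$ has $p$
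such runs, so $p\le m+2\le8gb+2$. Finally, $p-2\ge(\log n-22)/6$.
\end{proof}

\subsection{Planarity}\label{sec:planar}

Our construction drops tiles into enclosed gaps from the third dimension. Some
nonplanar step is unavoidable. The example below extends to two-handed
attachments the familiar observation that some paths cannot be built one cell at
a time from the outside; see, e.g.,~\cite{FD}.

\begin{figure}[ht]
\centering
\begin{minipage}{0.35\textwidth}
\begin{verbatim}
# # # # # # # # # # # #
# . . . . . . . . . . #
# . o o o o o o o o . #
# . o . . . . . . o . #
# . o . = = = = . o . #
# . o . + . . . . o . #
# . o . + . o o o o . #
# # p . + . . . . . . #
. . . q + . . . . . . #
. . . # . . . . . . . #
. . . # # # # # # # # #
\end{verbatim}
\end{minipage}
\caption{A path with no planar assembly. Dots are empty cells.}
\label{fig:locked}
\end{figure}

\begin{theorem}
No planar system assembles the shape in Figure~\ref{fig:locked}, with any number
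of glues, bins, and stages.
\end{theorem}

\begin{proof}
The shape is a path, so the last attachment joins two subpaths across one edge.
The stretch from \texttt{p} to \texttt{q} closes up at a corner and encloses all
other cells. If the edge is not on this stretch, one subpath contains the whole
stretch and traps the other. If the edge is on the stretch, one subpath contains
the box (\texttt{o}) and the other contains the bar (\texttt{=}). The bar has
length~$4$, and the only opening of the box has width~$3$. In neither case can
the two subpaths be separated by translations in the plane.
\end{proof}

\section{Future Directions}

We have not tried to minimize the number of glues. Twelve of the twenty serve
only to handle adjacent gaps, and a pruning rule that produced no adjacent gaps
would bring the total down to eight. What is the smallest number that suffices
for all unscaled, fully connected shapes?

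Our bounds are tight in the worst case over shapes with $n$ cells. For a shape
with $k$ corners, can one achieve $O(k)$ bins, as in~\cite{DFSS}, together with
scale factor~$1$ and $O(\log n)$ stages?

Finally, Lemma~\ref{lem:corner} relies on the lack of room around a corner in two
dimensions. We do not know whether every polycube has an unscaled, fully
connected staged assembly with a constant number of glues.

\end{document}
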